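\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\newcommand{\sym}{\mathfrak S}
\newcommand{\reg}{\mathcal O}
\newcommand{\ID}{\mathbb D}
\newcommand{\Ik}{\mathsf k}
\newcommand{\Se}{\mathsf S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\fC}{\mathfrak C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
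\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}
\title{Heisenberg actions of higher level and moduli spaces of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Krug lifted the Heisenberg relations to functors between the derived categories of symmetric quotient stacks. For a surface, these are the derived categories of the moduli spaces of sheaves of rank one. We extend his theorem from level one to every level $r$, and we realise level $r$ on the moduli spaces of stable sheaves of rank $r$ on an arbitrary smooth projective surface. The relations hold for all divided powers, as direct sum decompositions.
\end{abstract}
\maketitle

\section{Introduction}
The Heisenberg algebra acts on the cohomology of the Hilbert schemes of points on a surface, by Nakajima \cite{Nak} and Grojnowski \cite{Groj}. Baranovsky \cite{Bar} extended the action to smooth moduli spaces of stable sheaves of rank $r$, where the commutators are multiplied by $r$. We refer to this factor as the \textit{level}.

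In rank one, the action has been lifted to derived categories. After the work of Cautis and Licata \cite{CL}, Krug \cite[Thm.\ 1.4]{Kr1} proved the Heisenberg relations for functors between the categories $\D([X^n/\sym_n])$, where $X$ is any smooth complete variety. If $X$ is a surface, these are the derived categories of the Hilbert schemes \cite{BKR,Hai}. Gyenge, Koppensteiner and Logvinenko \cite{GKL} upgraded this to a 2-representation on the symmetric powers of a smooth and proper dg category; see also \cite{GL}. All these actions have level one, and they all depend on a description of the categories as symmetric powers.

In higher rank, no such description is available in general. Negu\c{t} \cite{Ne1,Ne2} constructed actions on K-theory by Hecke correspondences and lifted some of their relations to derived categories. The closest earlier work is that of Zhao \cite{Zh}, who categorified the commutator of two single Hecke operators on smooth moduli spaces. This corresponds to the case $m=n=1$ of relation (\ref{rel2}) below.

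Here we prove the full analogue of Krug's theorem in every rank and for every surface. We deduce it from a criterion, valid in all dimensions and at all levels, of which \cite[Thm.\ 1.4]{Kr1} is also a special case.

\subsection{Generators of the Heisenberg algebra}
Let $V$ be a $\mathbb Q$-vector space with a bilinear form, which need not be symmetric. The Heisenberg algebra $\mathsf H_V$ has generators $p^{(n)}_\beta$ and $q^{(n)}_\beta$, where $n\ge1$ and $\beta$ runs through a basis of $V$. The $p$'s commute with each other, so do the $q$'s, and
\begin{align}\label{heis}
q^{(m)}_\alpha p^{(n)}_\beta=\sum_{k=0}^{\min\{m,n\}}\binom{\langle\alpha,\beta\rangle+k-1}{k}\,p^{(n-k)}_\beta q^{(m-k)}_\alpha\,,\qquad p^{(0)}_\beta=q^{(0)}_\alpha=1\,;
\end{align}
see \cite[Lem.\ 1.2]{Kr1} and \cite[Sect.\ 1.1]{GKL}.

Let $X$ be a smooth complete variety with Serre functor $\Se=(\_)\otimes\omega_X[\dim X]$. For $r\ge1$ and $\alpha,\beta\in\D(X)$, we put
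\[
W_r(\alpha,\beta):=\bigoplus_{i=0}^{r-1}\Hom^*(\alpha,\Se^{-i}\beta)\,,\qquad
\langle\alpha,\beta\rangle_r:=\chi\bigl(W_r(\alpha,\beta)\bigr)\,.
\]
On a K3 surface, for example, $\langle\alpha,\beta\rangle_r=r\cdot\chi(\alpha,\beta)$.

\subsection{Construction and results}\label{constr}
Let $X$ be a smooth projective surface. Fix a polarisation $H$, a rank $r\ge1$ and a line bundle $\Lambda$. Let $M_c$ be the moduli space of slope stable torsion free sheaves of rank $r$ with determinant $\Lambda$ and second Chern number $c$. We give it its natural derived structure, with tangent complex the trace free part $\RHom(F,F)_0[1]$; see \cite{TV,STV}. Set
\[
M:=\coprod_cM_c\,,\qquad \ID:=\bigoplus_c\Perf(M_c)\,.
\]
If $r=1$, or $\omega_X\cong\reg_X$, or $\omega_X\cdot H<0$, then the $M_c$ are ordinary smooth schemes and $\ID$ is the sum of their bounded derived categories.

The \textit{Hecke correspondence} $Z$ parametrises the exact sequences
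\[
0\to E\to F\to\reg_x\otimes L\to0
\]
with $F\in M$, $x\in X$ and $L$ a line. Let $\pi,\rho\colon Z\to M$ and $p\colon Z\to X$ send such a sequence to $E$, $F$ and $x$. For $\beta\in\D(X)$, define
\begin{align}\label{Pdef}
P_\beta:=\pi_*\bigl(p^*\beta\otimes\rho^*(\_)\bigr)\colon\ID\to\ID\,.
\end{align}
We will construct an action of $\sym_n$ on the $n$-th power $P_\beta^n$. Let $P^{(n)}_\beta$ be the invariant summand and $Q^{(n)}_\beta$ its right adjoint.

\begin{theorem}\label{mainthm}
For all $(X,H,r,\Lambda)$ as above, all $\alpha,\beta\in\D(X)$ and all $m,n\ge0$, there are isomorphisms
\begin{align}
&Q^{(m)}_\alpha Q^{(n)}_\beta\cong Q^{(n)}_\beta Q^{(m)}_\alpha\,,\qquad P^{(m)}_\alpha P^{(n)}_\beta\cong P^{(n)}_\beta P^{(m)}_\alpha\,,\label{rel1}\\
&Q^{(m)}_\alpha P^{(n)}_\beta\cong\bigoplus_{k=0}^{\min\{m,n\}}S^kW_r(\alpha,\beta)\otimes_\Ik P^{(n-k)}_\beta Q^{(m-k)}_\alpha\,.\label{rel2}
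\end{align}
For $r=1$, the McKay correspondence identifies these functors with those of \cite{Kr1}.
\end{theorem}

\begin{cor}
The rational Grothendieck group $\K(\ID)$ is a representation of the Heisenberg algebra of $\bigl(\K(X),\langle\_,\_\rangle_r\bigr)$.
\end{cor}
\begin{proof}
Choose a basis of $\K(X)$ consisting of classes of objects. The Euler characteristic of $S^kW_r(\alpha,\beta)$ is the binomial coefficient in (\ref{heis}).
\end{proof}

We now state the criterion. Let $X$ be a smooth complete variety of any dimension, and let $\ID$ be any idempotent complete $\Ik$-linear triangulated category. We write $\star$ for the horizontal composition of natural transformations.

\begin{defin}\label{datum}
A \textit{Hecke datum of level $r$} consists of exact endofunctors $P_\beta$ of $\ID$ with right adjoints $Q_\beta$, depending linearly and functorially on $\beta\in\D(X)$ and compatibly with shifts, together with transformations
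\[
\tau\colon P_\alpha P_\beta\to P_\beta P_\alpha\,,\qquad \xi\colon P_\beta\to P_{\Se\beta}\,,
\]
natural in $\alpha$ and $\beta$. For $w\in\Hom^*(\alpha,\Se^{-i}\beta)$, write $\hat w:=\xi^i\circ P_w\colon P_\alpha\to P_\beta$. We require the following.
\begin{enumerate}
\item[(H1)] $\tau^2=\id$, and $\tau$ satisfies the braid relation.
\item[(H2)] $\tau\circ(\xi\star1)-(1\star\xi)\circ\tau$ is a sum of terms $P_f\star P_g$ and $\tau\circ(P_f\star P_g)$, where $f$ and $g$ are graded morphisms in $\D(X)$.
\item[(H3)] The maps obtained by adjunction from $\tau$ and from the $\hat w$ form an isomorphism
\[
P_\beta Q_\alpha\oplus\bigl(W_r(\alpha,\beta)\otimes\id\bigr)\xrightarrow{\ \cong\ }Q_\alpha P_\beta\,.
\]
\end{enumerate}
\end{defin}

By (H1), the group $\sym_n$ acts on $P_\beta^n$, so $P^{(n)}_\beta$ and $Q^{(n)}_\beta$ can be defined as before.

\begin{theorem}\label{criterion}
The relations (\ref{rel1}) and (\ref{rel2}) hold for every Hecke datum of level $r$.
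\end{theorem}

To recover \cite[Thm.\ 1.4]{Kr1} in arbitrary dimension, take $\ID=\bigoplus_N\D_{\sym_N}(X^N)$ and $P_\beta=\Ind(\beta\boxtimes\_)$. Let $\tau$ be given by the transposition, and put $\xi=0$ and $r=1$. Then (H3) is the Mackey formula for the two double cosets of $\sym_{N-1}$ in $\sym_N$.

Definition \ref{datum} is modelled on the presentations of Heisenberg categories by Brundan \cite{Bru} and Savage \cite{Sav}, with the Serre functor entering as in \cite{GKL}. For the diagrammatic categories, relations between divided powers were obtained by Brundan, Savage and Webster \cite{BSW1,BSW2}. Our axiom (H2) leaves the error term unspecified, which makes it easier to verify geometrically.

\subsection{Conclusion}
The rank appears as the level for the following reasons.
\begin{enumerate}
\item The derived stack of sheaves of length one on a surface has the obstruction bundle $\omega_X^{-1}$. This gives every Hecke functor a transformation $\xi$ of degree two.
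\item The elementary modifications of a rank $r$ bundle at a point form a $\mathbb P^{r-1}$, and $\xi$ behaves like its hyperplane class. This produces the $r$ summands of $W_r$.
\item The symmetry $\tau$ exchanges the copies of $\xi$ up to terms of lower order. This turns tensor powers of $W_r$ into symmetric powers.
\end{enumerate}

\subsection{Organisation of the paper}
Section \ref{formal} contains the proof of Theorem \ref{criterion}. After some preparation in Section \ref{basics}, we construct $\tau$ and $\xi$ and prove (H1) and (H2) in Sections \ref{hall} and \ref{descent}. Relation (H3) is proved in Section \ref{H3}. The comparison with \cite{Kr1} in Section \ref{rankone} completes the proof of Theorem \ref{mainthm}. Section \ref{remarks} contains consequences and open problems.

\smallskip
\textbf{Conventions.} The field $\Ik$ has characteristic zero, and it is algebraically closed whenever moduli spaces occur. Functors and fibre products are derived. We write $\D$ for the bounded derived category of coherent sheaves and $\D_{qc}$ for the quasi-coherent derived category. Symmetric and exterior powers are graded, and Koszul signs are suppressed. Continuous functors between the categories $\D_{qc}$ of quasi-projective derived schemes are identified with their kernels \cite{BFN}.

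\section{Proofs}
\subsection{Proof of Theorem \ref{criterion}}\label{formal}
The block transposition $\tau_{m,n}\colon P_\alpha^mP_\beta^n\to P_\beta^nP_\alpha^m$ is an $\sym_m\times\sym_n$-equivariant isomorphism. Taking invariants, and then adjoints, gives (\ref{rel1}).

By a \textit{diagram} we mean a morphism between products of $P$'s which is composed of maps $\tau$, $\xi$ and $P_f$ applied to some of the factors. An occurrence of $\xi$ is called a \textit{dot}. A diagram has an underlying permutation. Each strand of this permutation carries a \textit{decoration}, namely the composition of the $\xi$ and $P_f$ along it. Naturality, (H1) and (H2) give the following rule.
\begin{enumerate}
\item[$(*)$] Modulo linear combinations of diagrams with fewer dots, a diagram is determined by its permutation and its decorations.
\end{enumerate}
Write $W=W_r(\alpha,\beta)$. For $w=w_1\otimes\dots\otimes w_k\in W^{\otimes k}$, put $\hat w=\hat w_1\star\dots\star\hat w_k$. The number of dots defines a second grading on $W^{\otimes k}$.

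\begin{lemma}\label{slide}
Let $g\in\sym_k$, and let $w\in W^{\otimes k}$ have $d$ dots. Then $g\circ\hat w\circ g^{-1}-\widehat{g(w)}$ is a sum of terms $\hat w'\circ g'$, where $g'\in\sym_k$ and $w'\in W^{\otimes k}$ has fewer than $d$ dots.
\end{lemma}
\begin{proof}
In view of $(*)$, the point is that no strand of an error term gets more than $r-1$ dots. It suffices to treat a simple transposition, so let $k=2$. Denote the dots on the two strands by $\xi_1$ and $\xi_2$. Let $F_{a,d}$ be the span of the $\xi_1^i\xi_2^j\circ t$ with $i,j\le a$ and $i+j\le d$, where $t$ is a diagram without dots. We claim that
\[
\tau\xi_1^i\xi_2^j-\xi_1^j\xi_2^i\tau\in F_{a,i+j-1}\qquad\text{for } i,j\le a\,.
\]
The claim implies that $F_{a,d}$ is stable under composition with diagrams without dots.

For $a\le1$, the claim follows from $(*)$, because the error terms have at most one dot. For $a>1$, write $\xi_1^i\xi_2^j=\mu\mu'$, where the exponents of $\mu$ are at most $1$ and those of $\mu'$ are at most $a-1$. Move $\tau$ past $\mu$ using the case $a=1$. Then move $\tau$, and the factors $t$ of the error terms, past $\mu'$ using the case $a-1$. This proves the claim, and the case $a=r-1$ gives the lemma.
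\end{proof}

A morphism $h\colon P_\alpha^mP_\beta^a\to P_\beta^nP_\alpha^b$ corresponds by adjunction to a morphism $[h]\colon P_\beta^aQ_\alpha^b\to Q_\alpha^mP_\beta^n$. Define
\[
\theta_k\colon W^{\otimes k}\otimes P_\beta^{n-k}Q_\alpha^{m-k}\to Q_\alpha^mP_\beta^n\,,\qquad \theta_k(w)=[\hat w\star\tau_{m-k,n-k}]\,.
\]
Let $G=\sym_m\times\sym_n$ and $G_k=\sym_k\times\sym_{m-k}\times\sym_{n-k}$, with $\sym_k$ embedded diagonally. Then $G/G_k$ is the set of matchings of $k$ elements of $\{1,\dots,m\}$ with $k$ elements of $\{1,\dots,n\}$. Choose coset representatives $g$. The maps $g\circ\theta_k$ form a morphism
\[
\Theta\colon T:=\bigoplus_k\Ind_{G_k}^G\bigl(W^{\otimes k}\otimes P_\beta^{n-k}Q_\alpha^{m-k}\bigr)\to Q_\alpha^mP_\beta^n\,.
\]
Decompose $T=\bigoplus_dT_d$ by the number of dots, and let $\lambda$ be the natural action of $G$ on $T$. By (H1), the map $\theta_k$ is equivariant for $\sym_{m-k}\times\sym_{n-k}$. Lemma \ref{slide} and induction on $d$ therefore give
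\begin{align}\label{triang}
g\circ\Theta=\Theta\circ(\lambda(g)+N_g)\qquad\text{for all }g\in G,\quad\text{where } N_g(T_d)\subset T_{<d}\,.
\end{align}

\begin{lemma}\label{factor}
Let $w\in W^{\otimes k}$ have $d$ dots, and let $h\colon P_\alpha^{m-k}P_\beta^a\to P_\beta^{n-k}P_\alpha^b$ be a diagram with $e\le r-1$ dots. Then $[\hat w\star h]$ factors through the restriction of $\Theta$ to $T_{\le d+e}$.
\end{lemma}
\begin{proof}
By induction on $e$, we may change $h$ according to $(*)$. Suppose that $l$ strands run from $P_\alpha^{m-k}$ to $P_\beta^{n-k}$, and that $t$ strands run from $P_\beta^a$ to $P_\alpha^b$. Move the former to the left. Move the decorations of all other strands to an end lying in $P_\beta^a$ or $P_\alpha^b$. This gives
\[
h=(g'\star h_2)\circ(\hat w'\star\tau_{m-k-l,\,n-k-l}\star1_{P_\alpha^t})\circ(g\star h_1)\,.
\]
Here $g$ and $g'$ are permutations, and $h_1\colon P_\beta^a\to P_\beta^{n-k-l}P_\alpha^t$ and $h_2\colon P_\alpha^b\to P_\alpha^b$ are diagrams. We have $w'\in W^{\otimes l}$ because $e\le r-1$. Hence $[\hat w\star h]$ is a $G$-translate of $\theta_{k+l}(w\otimes w')\circ\varphi$, where $\varphi$ is built from $h_1$, the adjoint of $h_2$, and the counit $P_\alpha^tQ_\alpha^t\to\id$. We conclude by (\ref{triang}).
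\end{proof}

\begin{prop}\label{wick}
The map $\Theta$ is an isomorphism, and $T\cong Q_\alpha^mP_\beta^n$ equivariantly for $G$.
\end{prop}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Apply $Q_\alpha$ to the isomorphism for $Q_\alpha^{m-1}P_\beta^n$. Then expand each $Q_\alpha P_\beta^{n-k}$, by $n-k$ applications of (H3), into $P_\beta^{n-k}Q_\alpha$ and $n-k$ copies of $W\otimes P_\beta^{n-k-1}$. Every matching arises exactly once, so we obtain an isomorphism $\Theta'\colon T\to Q_\alpha^mP_\beta^n$.

The components of $\Theta'$ are $G$-translates of maps $[\hat w\star h]$ with $w\in W^{\otimes k}$. If the new strand is unmatched, then $h=\tau_{m-k,n-k}$ and $[\hat w\star h]=\theta_k(w)$. Otherwise, $h$ has a single decorated strand, labelled by some $w'\in W$. Moving this strand to the left by $(*)$ turns $[\hat w\star h]$ into a translate of $\theta_{k+1}(w\otimes w')$. By Lemma \ref{factor}, the error factors through the part of $T$ with fewer dots. Together with (\ref{triang}), this shows that $\Theta'=\Theta\circ N$, where $N$ is triangular with invertible diagonal. Thus $\Theta$ is an isomorphism.

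Now $\lambda'(g)=\Theta^{-1}g\Theta$ is a second action on $T$. The endomorphism $|G|^{-1}\sum_g\lambda'(g)\lambda(g)^{-1}$ intertwines $\lambda$ with $\lambda'$, and it is unipotent by (\ref{triang}).
\end{proof}

Taking $G$-invariants in Proposition \ref{wick} gives (\ref{rel2}). This proves Theorem \ref{criterion}.

\subsection{Basic facts about Hecke correspondences}\label{basics}
From now on, $X$ is a surface and $\omega=\omega_X$. A family of torsion free sheaves locally has a resolution $0\to V_1\to V_0\to F\to0$ by bundles of ranks $s$ and $r+s$. Then
\begin{align}\label{twoterm}
\RHom(F,\reg_x)=[V_0^\vee\to V_1^\vee]_x\,,\qquad \RHom(\reg_x,F)[1]=[V_1\to V_0]_x\otimes\omega_x^{-1}\,,
\end{align}
both in degrees $0$ and $1$.

A point of $Z$ is a non-zero map $F\to\reg_x\otimes L$ or, equivalently, a non-split extension of $\reg_x\otimes L$ by $E$. So both $(\rho,p)$ and $(\pi,p)$ present $Z$ locally as a derived zero locus in a projective bundle over $M\times X$. In particular, $\rho$ and $\pi$ are proper and quasi-smooth, of virtual relative dimensions $1+r$ and $1-r$. The adjunction formula gives
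\begin{align}\label{shriek}
\pi^!\cong\pi^*(\_)\otimes L^{-r}\otimes(\det F)_x\otimes\omega_x^{1-r}[1-r]\,.
\end{align}
Hence $P_\beta$ and its right adjoint $Q_\beta=\rho_*(p^*\beta^\vee\otimes\pi^!(\_))$ are defined on $\D_{qc}(M)$ and preserve $\ID$.

The double dual of a slope stable sheaf has only scalar automorphisms. Therefore two of its subsheaves of finite colength are equal as soon as they are isomorphic.

\subsection{Proof of relations (H1) and (H2) in the Hall category}\label{hall}
Let $\fC_n$ be the derived stack of sheaves of length $n$ on $X$. The \textit{Hall product} $A*B$ is defined by pulling back $A\boxtimes B$ to the stack of short exact sequences $T'\to T\to T''$ along $(T',T'')$ and pushing forward along $T$. It makes $\bigoplus_n\D_{qc}(\fC_n)$ a monoidal category. This category acts on $\D_{qc}$ of the derived stack of all slope stable sheaves of rank $r$: pull back to the stack of sequences $E\to F\to T$ along $(T,F)$ and push forward along $E$. We refer to Porta and Sala \cite{PS} and to Diaconescu, Porta and Sala \cite{DPS}. For quasi-coherent complexes, the construction only uses base change, and it works equally well with parameters in powers of $X$.

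The stack $\fC_1$ is quasi-smooth, with truncation $X\times B\mathbb G_m$ and obstruction bundle $\omega^{-1}$. So $\cH^{-1}(\reg_{\fC_1})=\omega$. Let $\cK_1$ be the structure sheaf of the graph $X\times B\mathbb G_m\to\fC_1\times X$. Let $\mathcal T$ be the universal sheaf on $\fC_1\times X$, and let $L$ be the line bundle $\pr_{1*}\mathcal T$. Since $\mathcal T$ is flat over $\fC_1$, truncation gives an exact triangle
\begin{align}\label{dot}
\mathcal T\otimes L^{-1}\to\cK_1\xrightarrow{\ \xi\ }\cK_1\otimes\omega[2]\,,
\end{align}
which defines $\xi$.

The $n$-th Hall power $\cK_n$ of $\cK_1$ lives on $\fC_n\times X^n$. It is the direct image of the structure sheaf of the derived stack $\mathfrak F_n$ of flags with subquotients $\reg_{x_a}\otimes L_a$. Ginzburg \cite{Gin} has computed this direct image for all $n$. We only need the following facts.

\begin{lemma}\label{small}
\begin{enumerate}
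\item $\cK_2$ and $\cK_3$ are sheaves. They have no non-zero sections supported on the locus where two of the points coincide.
\item $\cK_2$ is the structure sheaf of a closed substack of $\fC_2\times X^2$.
\item For $U\subset X$ affine open, regard $\cK_2$ as a sheaf on $\fC_2(U)$. Then $\End(\cK_2)$ is the skew group ring $\reg(U^2)\rtimes\sym_2$, the group $\Ext^1(\cK_2,\cK_2)$ vanishes, and $\Ext^2(\cK_2,\cK_2)$ is torsion free over $\reg(U^2)^{\sym_2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The statements are \'etale local on $X^n/\sym_n$, so we may take $X=U=\mathbb A^2$. Then $\fC_n$ is the derived scheme of commuting pairs in $\mathfrak{gl}_n$ modulo $\mathrm{GL}_n$. The stack $\mathfrak F_n$ is the derived zero locus of the commutator $\mathfrak b\times\mathfrak b\to\mathfrak n$ modulo the Borel subgroup.

For $n=2$, this zero locus is an irreducible hypersurface. For $n=3$, its expected dimension is $9$, and its strata with three, two and one distinct joint eigenvalues have dimensions $9$, $8$ and $7$. In both cases it is a classical complete intersection in which the locus of distinct points is dense. Thus (1) follows once the higher direct images vanish.

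Let $Fl$ be the flag variety, $\cE=\Omega_{Fl}\oplus\Omega_{Fl}\oplus T_{Fl}$, and $C=\Ik[\mathfrak{gl}_n^2]$. Inside $Fl\times\mathfrak{gl}_n^2$, first impose that the pair preserves the flag, and then that it commutes. The two Koszul complexes show that $\cK_n$ is computed by a complex of free $C$-modules whose term in degree $-i$ is
\begin{align}\label{weyman}
\bigoplus_jH^j(Fl,\wedge^{i+j}\cE)\otimes C\,.
\end{align}
We need $H^j(\wedge^a\cE)=0$ for $j>a$. This is standard for $a\le1$, so only $H^3(\wedge^2\cE)$ for $n=3$ remains. Its dual is $H^0(\wedge^2\cE^\vee\otimes\omega_{Fl})$. The weights of this bundle are $\gamma+\gamma'-2\vartheta$, where $\gamma,\gamma'$ are roots and $\vartheta$ is the highest root. Such a weight is dominant only if $\gamma=\gamma'=\vartheta$. So a non-zero section would be invariant, with value a multiple of $e_\vartheta\otimes e_\vartheta\in(\mathfrak{gl}_3/\mathfrak b)^{\otimes2}$. But $\mathfrak n$ does not annihilate this vector. This proves (1).

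Let $n=2$. Write $A,B$ for the trace free parts of the two matrices and $u,v$ for their eigenvalues on the line of the flag. We have $\cE=\reg(-2)^2\oplus\reg(2)$, with summands in polynomial degrees $1,1,2$. By (\ref{weyman}), the $C$-module $\cK_2$ has three generators, of degrees $0,1,1$, and six relations, of degree $2$. These must be
\[
1,\ u,\ v\qquad\text{and}\qquad [A,B]\cdot1=0\,,\quad Av-Bu=0\,,
\]
because the listed generators and relations are independent. This proves (2). It also shows that the invariants of $\cK_2$ are $\reg(X^2)$, that they generate $\cK_2$, and that $\sym_2$ acts by $(u,v)\mapsto(-u,-v)$. Hence
\[
\reg(X^2)\rtimes\sym_2\subset\End(\cK_2)\subset\End_{\reg(X^2)^{\sym_2}}\reg(X^2)\,.
\]
The outer terms are reflexive and agree away from the diagonal, so they are equal.

Finally, choose an equivariant semi-free resolution of $\cK_2$ over the Koszul algebra of $\fC_2$, with generators $\Ik^3$ in degree $0$, $\mathfrak{sl}_2$ in degree $-1$, and some representation $V$ in degree $-2$. Then $\RHom(\cK_2,\cK_2)$ begins
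\[
\reg(X^2)^3\to(\mathfrak{sl}_2\otimes\cK_2)^{\mathrm{GL}_2}\to(V^\vee\otimes\cK_2)^{\mathrm{GL}_2}\to\cdots,
\]
and the first map is $(f,g,h)\mapsto Ah-Bg$. By classical invariant theory, the covariants $(\mathfrak{sl}_2\otimes C)^{\mathrm{GL}_2}$ are generated by $A$, $B$ and $[A,B]$. So the first map is surjective. It follows that $\Ext^1=0$ and that $\Ext^2$ embeds into the third term, which is torsion free.
\end{proof}

For sheaves with disjoint supports, the Hall product is the direct image along the direct sum map, so it is naturally symmetric. By parts (1) and (2) of the lemma, $\cK_2$ is the structure sheaf of the closure of its part over $x_1\ne x_2$. Therefore the symmetry extends to an isomorphism $\tau\colon\cK_2\to(1\,2)^*\cK_2$. The two identities in (H1) are equalities between maps of the sheaves $\cK_2$ and $\cK_3$. They hold over distinct points, hence everywhere by part (1).

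For (H2), consider the functor $\cG\mapsto\Hom(\cK_2\circ\cG,\cK_2)$ on $\D_{qc}(X^2\times X^2)$, where $\circ$ is convolution of kernels. Let $\cB$ be the object representing it. By Grothendieck duality,
\[
\mathrm R\Gamma(U^2\times U^2,\cB)=\RHom_{\fC_2(U)}(\cK_2,\cK_2)\,.
\]
The maps $\id$ and $\tau$ define a morphism $\reg_{\Gamma_1}\oplus\reg_{\Gamma_2}\to\cB$, where $\Gamma_1$ and $\Gamma_2$ are the graphs of the identity and of the transposition. By part (3), its cone $\cB'$ lies in degrees $\ge2$, and $\cH^2(\cB')$ has no non-zero section supported over $x_1=x_2$.

The difference $\xi\star1-\tau\circ(1\star\xi)\circ\tau$ corresponds to a map $\reg_{\Gamma_1}\otimes\omega_{x_1}^{-1}[-2]\to\cB$. Its composition with $\cB\to\cB'$ is thus a map of sheaves into $\cH^2(\cB')$. It vanishes over $x_1\ne x_2$, by naturality of the symmetry there, so it is zero. Hence the difference lifts to $\reg_{\Gamma_1}\oplus\reg_{\Gamma_2}$. Evaluate the lift on $\Se\alpha\boxtimes\beta$. By the K\"unneth formula, the resulting morphisms in $\D(X^2)$ are sums of products $f\boxtimes g$. This gives (H2).

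\subsection{The transformations $\tau$ and $\xi$ on $M$}\label{descent}
The Hall action need not preserve the determinant in the derived sense, because of the trace map $\Ext^2(T,T)\to H^2(\reg_X)$. We pass to $M$ as follows.

The stack of all slope stable sheaves of rank $r$ is a $\mathbb G_m$-gerbe over a derived scheme $\mathbf M$. The objects in (\ref{dot}) have weight zero, so they act on $\D_{qc}(\mathbf M)$. Let $J$ be the identity component of the derived Picard scheme. The tensor product map $M\times J\to\mathbf M$ is \'etale. On truncations, it is the pull-back of $\ell\mapsto\Lambda\otimes\ell^{\otimes r}$ along the determinant.

Consider a stack of chains $E\subset\dots\subset F$ of finite colength. On its truncation, all members of the chain have the same determinant. \'Etale morphisms only depend on truncations, so all members define the same \'etale cover of this stack. Hence the action lifts to $\D_{qc}(M\times J)$. Tensoring with the line bundles in $J$ identifies the correspondence by which $\cK_1$ acts with $Z\times J$. So $\cK_1$ acts through the functors $P_\beta\boxtimes\id$.

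Let $e\colon M\to M\times J$ be the zero section and $\pr\colon M\times J\to M$ the projection. To a transformation $\eta\colon\Phi\boxtimes\id\to\Phi'\boxtimes\id$ we assign $\pr_*\eta\,e_*\colon\Phi\to\Phi'$. This sends $\eta\boxtimes\id$ to $\eta$ and respects vertical composition. It also respects horizontal composition, because $(\Phi\boxtimes\id)e_*=e_*\Phi$ and $\pr_*(\Phi\boxtimes\id)=\Phi\pr_*$. We thus obtain $\tau$ and $\xi$ for the functors (\ref{Pdef}). They are given by maps of kernels and satisfy (H1) and (H2).

We will need the fibre of $\xi$. By (\ref{dot}), it is given by $\mathcal T\otimes L^{-1}$ on $\widetilde Z\times X$, where $\widetilde Z$ parametrises the quotients $F\to T$ with $F\in M$ and $T\in\fC_1$. The second leg $\tilde\pi\colon\widetilde Z\to M$ of this correspondence is the $M$-component of $E=\ker(F\to T)$. The $J$-equivariant map $\widetilde Z\times J\to M\times J$ given by $E$ is a base change of $\tilde\pi$. Deforming the extension with $E$ fixed therefore gives
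\begin{align}\label{tangent}
\mathbb T_{\tilde\pi}\cong\RHom(T,F)[1]\,.
\end{align}

\subsection{Proof of relation (H3)}\label{H3}
Let $Y=M_c\times M_c\times X\times X$, with points $(F,F',x,y)$ and diagonal $\Delta=M_c\times X$. Consider the two fibre products
\[
Z^-=\{F\supset E\subset F'\}\,,\qquad Z^+=\{F\subset G\supset F'\}\,,
\]
where $F/E$ and $G/F'$ are $\reg_x\otimes L_1$, and $F'/E$ and $G/F$ are $\reg_y\otimes L_2$. Both are proper over $Y$. The functors $Q_\alpha P_\beta$ and $P_\beta Q_\alpha$ arise from kernels $\cG^-$ and $\cG^+$ on $Y$ by tensoring with $\beta\boxtimes\alpha^\vee$ and pushing forward along $X\times X$. By (\ref{shriek}), the kernel $\cG^\pm$ is locally on $Y$ the direct image of $L_2^{-r}[1-r]$ from $Z^\pm$.

The adjunctions can be carried out on kernels. So the map in (H3) is induced by a morphism
\[
\Phi=(\sigma,\eta_0,\dots,\eta_{r-1})\colon\ \cG^+\oplus\bigoplus_{a=0}^{r-1}\reg_\Delta\otimes\omega^{-a}[-2a]\to\cG^-\,,
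\]
where $\sigma$ is the mate of $\tau$, $\eta_0$ is the unit, and $\eta_a=\xi^a\circ\eta_0$. We show that $\Phi$ is an isomorphism by computing cohomology sheaves. This strategy was used for cotangent bundles of Grassmannians in \cite{CKL}, and Step 4 is a weight argument of the kind familiar from variation of GIT \cite{HL}.

\smallskip
\textit{Step 1: distinct points.} Over $x\ne y$, modifications at $x$ and at $y$ are independent. The space of squares $E\subset F,F'\subset G$ is thus the fibre product of any two adjacent sides, and $\tau$ is the resulting identification. Its mate $\sigma$ is a composition of the base change maps of these four cartesian squares. So $\Phi$ is an isomorphism over $x\ne y$.

\smallskip
\textit{Step 2: a common ambient stack.} Let $\mathfrak Z$ be the derived stack of data $(F,x,y,L_1,L_2)$ together with maps
\[
\reg_y\otimes L_2[-1]\xrightarrow{\ i\ }F\xrightarrow{\ j\ }\reg_x\otimes L_1
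\]
and a null-homotopy $h$ of $j\circ i$. Let $E$ be the fibre of $j$, $G$ the cone of $i$, and $F'$ the total complex. The pair $(i,h)$ is the same as a map $\reg_y\otimes L_2[-1]\to E$, and $(j,h)$ is the same as a map $G\to\reg_x\otimes L_1$. Hence we have open substacks
\[
Z^-=\{j\ne0,\ (i,h)\ne0\}\,,\qquad Z^+=\{i\ne0,\ (j,h)\ne0\}\,.
\]
On $Z^-$, the condition $i=0$ means $F=F'$, and so does the condition $j=0$ on $Z^+$. By the last remark of Section \ref{basics}, it follows that $Z^-=Z^+$ over $Y\setminus\Delta$. They are finite over $Y\setminus\Delta$, since $G=F+F'$ there.

\smallskip
\textit{Step 3: dimensions.} In Steps 3 to 6, we work near a closed point $z=(F,F',x,x)$ which satisfies the following condition.
\begin{enumerate}
\item[$(\dagger)$] Every homomorphism $F'\to F'\otimes\omega$ over $X\setminus\{x\}$ is the multiplication by a section of $\omega$.
\end{enumerate}
Let $G\in M$ agree with $F'$ away from $x$. Then $\Ext^2(G,G)_0=0$ by Serre duality, so $M$ is smooth at $G$. Moreover, the map $\Ext^2(G,\mathfrak m_xG)\to\Ext^2(G,G)$ is injective, because its dual is surjective by $(\dagger)$. For a resolution which is minimal at $x$, the map
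\[
\Ext^1(G,G)\to\Ext^1(G,G/\mathfrak m_xG)=\Hom(V_{1,x},V_{0,x})
\]
is therefore surjective. It vanishes on the summand $H^1(\reg_X)$, and its restriction to $\Ext^1(G,G)_0$ is the derivative of the presentation matrix. So near $(G,x)$, the locus in $M\times X$ where the fibre of the sheaf has dimension $r+s$ has codimension $s(r+s)$.

Let $D$ be the virtual dimension of $M_c$. Then $M_{c-1}$ has virtual dimension $D-2r$, and $Z^\pm$ have virtual dimension $D+2$. Near the fibre over $z$, the locus $x=y$ in $Z^+$ has dimension at most
\[
\max_s\bigl(D-2r+2-s(r+s)+2(r+s-1)\bigr)=D\,.
\]
Hence $Z^+$ is a classical local complete intersection there, and $x=y$ has codimension two in it. Consequently $\cG^+$ lies in degrees $\ge r-1$, and the sheaf $\cN:=\cH^{r-1}(\cG^+)$ satisfies
\begin{align}\label{hartogs}
\cN=\mathrm R^0\iota_*\iota^*\cN\,,\qquad \iota\colon\{x\ne y\}\hookrightarrow Y\,.
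\end{align}
If $z\notin\Delta$, then $\cG^-\cong\cG^+\cong\cN[1-r]$ by Step 2. In that case, Step 1 and (\ref{hartogs}) show that $\Phi$ is an isomorphism near $z$.

From now on, let $z\in\Delta$. As a set, $Z^-$ is the union of an open subset of $Z^+$ and a copy of $Z$, which has dimension $D+r+1$. So $\dim Z^-$ exceeds the virtual dimension by at most $r-1$. By the depth sensitivity of Koszul complexes, $\reg_{Z^-}$ lies in degrees $\ge1-r$. Thus $\cG^-$ lies in degrees $\ge0$.

\smallskip
\textit{Step 4: the cohomology sheaves.} Work over an affine \'etale neighbourhood $B$ of $(F,x,x)$ in $M_c\times X\times X$. Use the complexes (\ref{twoterm}), and represent $\RHom(\reg_y,\reg_x)$ by the Koszul complex $\reg\to\reg^2\to\reg$ of the locus $x=y$. The functions on the space of triples $(j,i,h)$ form a dg algebra over $\reg_B$ which is freely generated by the duals of these three complexes.

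The homotopy $h$ has one coordinate of degree zero. Let $U\subset\mathfrak Z$ be the locus where this coordinate is invertible, and use it to identify $L_1=L_2=L$. Then $U=[\Spec R/\mathbb G_m]$, where the weight $a$ part $R_a$ consists of the sections of $L^a$. The numbers of free generators of $R$ over $\reg_B$ are as follows.
\[
\begin{array}{c|c|ccc}
&\text{weight}&\text{degree }0&\text{degree }-1&\text{degree }-2\\\hline
j&1&r+s&s&0\\
i&-1&s&r+s&0\\
h&0&0&2&1
\end{array}
\]
Let $\bar R$ be the quotient of $R$ by the generators in the first two rows. It arises from the Koszul resolution of $\reg_\Delta$ by adjoining one polynomial generator of degree $-2$. So its cohomology is $\reg_\Delta$ in each of the degrees $0,-2,-4,\dots$, and zero otherwise.

At a point of $U$ with $i=0$ or $j=0$, we have $x=y$, the homotopy $h$ is an isomorphism, and $F'=F$. Hence $U$ maps to $Y$, and
\[
U^-=U\setminus\{j=0\}\subset Z^-\,,\qquad U^+=U\setminus\{i=0\}\subset Z^+
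\]
are neighbourhoods of the fibres over $z$. The scheme $\Spec H^0(R_0)$ has a single point over $z$. We pass to the henselisation of $Y$ at $z$ and to the component of $\Spec H^0(R_0)$ containing that point. Then $U^\pm=Z^\pm$, since $Z^\pm$ is proper over $Y$.

The local cohomology of a polynomial ring in $a$ variables of weight $\pm1$ sits in degree $a$, and its extreme weight $\mp a$ occurs once. Multiplying by all the odd generators in the same row, we find the following.
\begin{itemize}
\item The highest weight of $\mathrm R\Gamma_{\{j=0\}}(R)$ is $-(r+s)+s=-r$. The part of this weight is $\bar R[-r]$.
\item The lowest weight of $\mathrm R\Gamma_{\{i=0\}}(R)$ is $s-(r+s)=-r$. The part of this weight is $\bar R[r]$.
\end{itemize}
By (\ref{shriek}), $-r$ is exactly the weight that we need. Put $\cG=R_{-r}[1-r]$, which lies in degrees $\le r-1$. We obtain exact triangles
\[
\bar R[1-2r]\to\cG\to\cG^-\,,\qquad \bar R[1]\to\cG\to\cG^+\,.
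\]
The second triangle shows that $\cH^a(\cG)\cong\cH^a(\cG^+)$ for $a\ge0$. Together with Step 3, this gives $\cG^+=\cN[1-r]$. By (\ref{hartogs}), there is no non-zero map $\reg_\Delta\to\cN$. So the first triangle gives short exact sequences
\begin{align}\label{ses}
0\to\cH^a(\cG^+)\to\cH^a(\cG^-)\to\mathcal L_a\to0\,,\qquad
\mathcal L_a\cong\begin{cases}\reg_\Delta&a=0,2,\dots,2r-2,\\0&\text{otherwise,}\end{cases}
\end{align}
for $a\ge0$. For $a<0$, all the terms vanish by Step 3.

\smallskip
\textit{Step 5: the action of $\xi$.} Consider a smooth point of $\Delta$ at which $F$ is locally free at $x$. Over a neighbourhood of this point, $Z^+$ is empty and $Z$ is a $\mathbb P^{r-1}$-bundle over $\Delta$ with $L=\reg(1)$. Moreover, $\pi$ is unramified there, and $Z^-$ is supported on the diagonal copy of $Z$. The unit identifies $\reg_Z$ with the lowest cohomology sheaf of $\pi^!\pi_*\reg_Z$ along this diagonal. So $\eta_0$ is an isomorphism onto $\cH^0(\cG^-)$.

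Let $\widetilde\cG$ be the fibre of $\xi\colon\cG^-\to\cG^-\otimes\omega[2]$. By Section \ref{descent}, it is computed on $\widetilde Z\times_MZ$. By (\ref{tangent}) and (\ref{twoterm}), the projection $\widetilde Z\times_MZ\to Z$ is here a quasi-smooth closed immersion with virtual normal bundle $N=F_x\otimes\omega_x^{-1}\otimes L^{-1}$. It has a section, so its Koszul complex has cohomology $\wedge^aN^\vee$ in degree $-a$.

It follows that $\widetilde\cG$ is the direct image of a complex with cohomology sheaves $\wedge^aN^\vee\otimes L^{-r}$ in the degrees $r-1-a$, for $0\le a\le r$. On $\mathbb P^{r-1}$, these are sums of copies of $\reg(a-r)$, so only $a=0$ and $a=r$ contribute. Thus $\widetilde\cG$ has cohomology only in the degrees $2r-2$ and $-1$. Therefore
\[
\xi\colon\cH^a(\cG^-)\to\cH^{a+2}(\cG^-)\otimes\omega
\]
is an isomorphism for $0\le a\le2r-4$. Hence each $\eta_a$ is an isomorphism onto $\cH^{2a}(\cG^-)$ at our point.

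\smallskip
\textit{Step 6: conclusion under $(\dagger)$.} Near $z$, the diagonal $\Delta$ is smooth, and the locus where $F$ is not locally free at $x$ has codimension $r+1\ge2$ in it. By Step 5, the map of line bundles $\reg_\Delta\otimes\omega^{-a}\to\mathcal L_{2a}$ induced by $\eta_a$ is an isomorphism outside this locus. So it is an isomorphism.

The sheaf $\cN$ vanishes on a dense open subset of $\Delta$, so every map $\cN\to\reg_\Delta$ is zero. Hence $\sigma$ maps $\cN$ into the subsheaf $\cN\subset\cH^{r-1}(\cG^-)$ given by (\ref{ses}). This endomorphism of $\cN$ is invertible by Step 1 and (\ref{hartogs}). By (\ref{ses}), we conclude that $\Phi$ is an isomorphism near $z$.

\smallskip
\textit{Step 7: removing $(\dagger)$.} The cone of $\Phi$ is bounded above with coherent cohomology, and its support is proper over each factor $M_c$. By Step 1 and Nakayama's lemma, it suffices to prove (H3) on $\D_{qc}(M)$ for $\alpha=\beta=\reg_x$, for every $x\in X$. Let $\mathsf C$ be the functor given by the cone of the map in (H3). We know that, for every object $A$, the complex $\mathsf C(A)$ vanishes near every $F'$ which satisfies $(\dagger)$.

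Let $F'\in M$ be arbitrary. A non-zero trace free map $F'^{\vee\vee}\to F'^{\vee\vee}\otimes\omega$ does not preserve a general hyperplane in a general fibre. So we can choose a finite set $\Sigma\subset X\setminus\{x\}$ of points where $F'$ is locally free, and a hyperplane in the fibre at each of them, such that no such map preserves all the hyperplanes. They define a subsheaf $F''\subset F'$. A homomorphism as in $(\dagger)$ extends to the double dual, so $F''$ satisfies $(\dagger)$.

Let $M'$ be the space of sheaves in $M$ which are locally free along $\Sigma$, equipped with hyperplanes in their fibres at $\Sigma$. Forgetting the hyperplanes gives a smooth map $a\colon M'\to M$. Passing to the subsheaf that they define gives a map $b\colon M'\to M$. This is an immersion by the second description of $Z$ in Section \ref{basics}, since one can take $s=1$ at each point of $\Sigma$.

By Zariski gluing, modifications away from $\Sigma$ are independent of those at $\Sigma$. So the stacks of chains of such modifications in $M'$ are pulled back from those in $M$. This holds along both $a$ and $b$, and for each member of the chain. By base change, $\Xi=b_*a^*$ therefore commutes with the Hall action of objects supported away from $\Sigma$. We apply this on $M\times J$ and descend as in Section \ref{descent}. It follows that $\Xi$ commutes with $P_{\reg_x}$, compatibly with $\tau$, $\xi$ and the $P_f$. The induced map $\Xi Q_{\reg_x}\to Q_{\reg_x}\Xi$ is an isomorphism, by base change in the same squares.

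Hence $\Xi\mathsf C(A)\cong\mathsf C\Xi(A)$, and the right-hand side vanishes near $F''$. Since $b$ is an immersion and $a$ is smooth, $\mathsf C(A)$ vanishes near $F'$. This proves (H3).

\smallskip
The functors (\ref{Pdef}) thus form a Hecke datum of level $r$, and Theorem \ref{criterion} gives (\ref{rel1}) and (\ref{rel2}).

\subsection{The case of rank one}\label{rankone}
For $r=1$, we have $M_N=X^{[N]}$, and $Z$ is the union of the nested Hilbert schemes $X^{[N,N+1]}$. Let $I_N\subset X^{[N]}\times X^N$ be the isospectral Hilbert scheme, with projections $q_1$ and $q_2$. By \cite{BKR,Hai}, the functor
\[
\Psi_N=\bigl(q_{1*}q_2^*(\_)\bigr)^{\sym_N}\colon\D_{\sym_N}(X^N)\to\D(X^{[N]})
\]
is an equivalence; see \cite{Kr2} for this form of the statement.

In the proof of his main theorem, Haiman \cite[Sect.\ 3]{Hai} shows that $I_N$ is flat over $X^{[N]}$, and that the structure sheaf of $X^{[N,N+1]}\times_{X^{[N]}}I_N$ has derived direct image $\reg_{I_{N+1}}$. These statements are \'etale local, so they hold for every surface. By induction, the $N$-fold Hecke functor starting from $M_0=\Spec\Ik$ has the kernel $\reg_{I_N}$. The action of $\sym_N$ defined by $\tau$ is the natural one, because this is true over the locus of distinct points. Taking invariants under $\sym_n\times\sym_{N-n}$ gives
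\[
\Psi_N\bigl(\Ind_{\sym_n\times\sym_{N-n}}^{\sym_N}(\beta^{\boxtimes n}\boxtimes A)\bigr)\cong P^{(n)}_\beta\Psi_{N-n}(A)\,.
\]
The functor inside the brackets on the left is the one of \cite{Kr1}. This completes the proof of Theorem \ref{mainthm}.

\section{Further remarks}\label{remarks}
\subsection{The Fock space}
Call $A\in\ID$ a \textit{vacuum} if $Q_\alpha A=0$ for all $\alpha$. If $M\ne\emptyset$, the Bogomolov inequality gives a smallest $c$ with $M_c\ne\emptyset$, and every object of $\Perf(M_c)$ is a vacuum. For a vacuum $A$ and any $A'\in\ID$, relation (\ref{rel2}) gives
\[
\Hom^*\bigl(P^{(n)}_\alpha A',P^{(n)}_\beta A\bigr)\cong S^nW_r(\alpha,\beta)\otimes\Hom^*(A',A)\,.
\]
This extends the symmetric K\"unneth formula \cite[Lem.\ 1.6]{Kr1} to higher rank. If $[A]\ne0$ and $V\subset\K(X)$ is a finite-dimensional subspace on which $\langle\_,\_\rangle_r$ is non-degenerate, then $[A]$ generates a copy of the Fock space of $\mathsf H_V$ in $\K(\ID)$.

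\subsection{Transposed generators}
Proposition \ref{wick} describes $Q_\alpha^mP_\beta^n$ together with its action of $\sym_m\times\sym_n$. It therefore also gives the relations between the summands attached to arbitrary partitions. For instance, let $Q^{(1^m)}_\alpha$ be the sign summand of $Q_\alpha^m$. Then
\[
Q^{(1^m)}_\alpha P^{(n)}_\beta\cong\bigoplus_{k=0}^{\min\{m,n\}}\wedge^kW_r(\alpha,\beta)\otimes_\Ik P^{(n-k)}_\beta Q^{(1^{m-k})}_\alpha\,.
\]

\subsection{Open problems}
Our geometric realisation of the levels $r>1$ is confined to surfaces and to slope stable sheaves. Stability is used in Section \ref{H3} to control the fibres of $Z^\pm\to Y$, and we have not treated stacks containing strictly semistable sheaves.

We have also not determined all the natural transformations between compositions of the $P_\beta$ and $Q_\alpha$. It would be interesting to construct a level $r$ version of the dg 2-category of \cite{GKL} and to extend Theorem \ref{mainthm} to an action of it.

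\end{document}
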